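# The Optimal Remainder in Adaptive Reduced Rank Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider prediction in the model $y=Mx+\epsilon$, with $d_1$ Gaussian features, $d_2$ responses and $n$ samples, where $d_1$ may be much larger than $n$. Wu, Wong, Li, Liu and Kanade proved an oracle inequality for this problem under power-law decay of the feature spectrum, and compared it with a local minimax risk. We determine, up to constant factors, the smallest additive remainder within which that risk can be attained. The result holds for every spectrum and all $n,d_1,d_2$, under their normalization of the noise. A closed-form estimator attains it without knowing the feature covariance. For $d_2\asymp n$ and eigenvalues $j^{-2}$, the remainder improves from $n^{-1/76}$ to the optimal $n^{-3/5}$. For power-law spectra we also determine the optimal remainder at every noise level.

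## 1 Introduction

We observe $n$ independent samples from $y=Mx+\epsilon$, where $x\sim N(0,C)$ lies in $\mathbb R^{d_1}$, $\epsilon\sim N(0,\sigma^2I_d)$, $d=d_2$, and $\|M\|\le\Upsilon$. The mean squared error (MSE) of an estimate on a new sample is $\|\hat M-M\|_C^2$, where $\|A\|_C^2=\operatorname{Tr}(ACA^T)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $C$, let $s_i$ be the singular values of $N=MC^{1/2}$, and put $\tau^2=\sigma^2d/n$.

Wu et al. [1] assume $\operatorname{Tr}C=1$, $\Upsilon=O(1)$, $\sigma\ge\min\{\Upsilon,1\}$, and $\lambda_j\lesssim j^{-\omega}$ with $\omega\ge2$. Their main theorem gives, with high probability,
$$\|\hat M-M\|_C^2\le\sum_{i>\ell}s_i^2+O(\ell\tau^2)+O(n^{-c_0}),\tag{1}$$
where $\ell$ counts the $s_i$ above a large multiple of $\tau$. Optimizing their tuning parameters gives any $c_0<(\omega-1)/(28\omega+20)$. Their benchmark is the *local minimax risk* $\mathsf r(M)$, the best risk of an algorithm that is told everything except the left singular vectors of $M$. Their guarantee approaches it only when their algorithm is given many more samples.

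We close this gap and find the optimal remainder. Define
$$\Phi=\sum_i\frac{s_i^2\tau^2}{s_i^2+\tau^2},\qquad \psi_i=\max_{j\ge i}\min\Big\{\Big(1\wedge\frac{\Upsilon^2\lambda_i}{\tau^2}\Big)\Upsilon^2\lambda_j,\ \frac{\sigma^2j}{n}\Big\},\qquad\Psi=\sum_{i\le d}\psi_i.$$
With no decay assumption, we prove that
$$\inf_{\tilde M}\ \sup_{\|M\|\le\Upsilon}\Big\{\mathbb E\|\tilde M-M\|_C^2-\mathsf r(M)\Big\}\asymp\Psi,\qquad \mathsf r(M)=\Phi+O(\Psi).$$
The lower bound holds even if $C$ is known. Our estimator does not use $C$, and it attains the bound as soon as $d$ exceeds a constant. For smaller $d$ it loses at most $O(\sigma^2/n)$. We also prove a high-probability bound that strengthens (1).

In the regime $d\asymp n$, $\sigma\asymp\Upsilon\asymp1$ emphasized in [1], the remainders are as follows.

| Spectrum | Remainder in (1), up to logarithms | Optimal remainder |
|---|---|---|
| $\lambda_j\asymp j^{-2}$ | $n^{-1/76}$ | $n^{-3/5}$ |
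| $\lambda_j\asymp j^{-\omega}$ | $n^{-(\omega-1)/(28\omega+20)}$, for $\omega\ge2$ | $n^{-(2\omega-1)/(2\omega+1)}$, for $\omega>1$ |
| worst case with $\operatorname{Tr}C\le1$ | not covered | $n^{-1/3}$ |

## 2 Preliminaries

**Notation.** The rows of $X$ and $Y$ are the samples. The matrix $S=X^TX/n$ has eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Eigenvalue sequences are extended by zeros. We write $\|\cdot\|$ for the spectral norm, $|\cdot|$ for the Euclidean norm, and $\bar t=t\wedge1$. Put $G=MCM^T$ and $H=MSM^T$. Let $a_i=s_i^2/(s_i^2+\tau^2)$, so that $\Phi=\tau^2\sum a_i$, and put $\Phi_2=\tau^2\sum a_i^2\le\Phi$.

**Our model.** We take $\sigma$ and the bound $\Upsilon$ as known. The local minimax risk of [1] is
$$\mathsf r(M)=\inf_{\tilde M}\sup_{O\in O(d)}\mathbb E_{OM}\|\tilde M-OM\|_C^2.$$
The *regret* of an estimator at $M$ is its expected MSE minus $\mathsf r(M)$. The *minimax regret* $\mathfrak R$ is the inf-sup in the introduction, taken over estimators that may depend on $C$.

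**Assumption 1.** $\Upsilon^2\operatorname{Tr}C\le L\sigma^2$ for a constant $L\ge1$.

This follows from the normalization in [1]. It is in force except in Theorem 3. Constants $c$, and those hidden in $\lesssim$, depend only on $L$, or on $\omega$ for power laws.

**Normalized form.** Replacing $(x,y,M)$ by $(\Upsilon x/\tau,\,y/\tau,\,M/\Upsilon)$ divides all risks, as well as $\Phi,\Phi_2,\Psi$, by $\tau^2$. In the proofs of Sections 3 and 4 we therefore take
$$\Upsilon=\tau=1,\qquad\frac{\sigma^2}n=\frac1d,\qquad\psi_i(\lambda)=\max_{j\ge i}\min\{\bar\lambda_i\lambda_j,\ j/d\}.$$
Assumption 1 becomes $\operatorname{Tr}C\le Ln/d$. We write $\Psi_r=\sum_{i\le r}\psi_i$, and $\Psi(\mu)$ for $\Psi$ computed from the sequence $\mu$.

**Gaussian tools.** Let $\mathsf G$ be an $a\times b$ standard Gaussian matrix. We use three known facts.

- **(G1)** [2, 3] For fixed $A$, $\Pr[\|\mathsf GA\|>(\sqrt a+t)\|A\|+\|A\|_F]\le e^{-t^2/2}$. If $a\ge b$, then $\Pr[\sigma_{\min}(\mathsf G)<\sqrt a-\sqrt b-t]\le e^{-t^2/2}$.
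- **(G2)** (Hypercontractivity [4].) A scalar or vector polynomial of degree at most two in Gaussian variables has $L_q$ norm at most $q-1$ times its $L_2$ norm, for $q\ge2$.
- **(G3)** [5] Let $\hat A$ be the sample covariance of $n$ draws from $N(0,A)$, where $\|A\|\le1$ and $\operatorname{Tr}A\le\delta n\le n$. For $t\ge1$, with probability at least $1-e^{-t}$, $\|\hat A-A\|\lesssim\sqrt\delta+\sqrt{t/n}+t/n$.

## 3 Upper bound

The algorithm first runs PCA on the features and selects a set of *pairs* of components. It then applies Efron–Morris shrinkage [6], keeping only the selected entries of the shrinkage matrix.

> **Masked-RRR$(X,Y)$**
>
> 1. Compute the SVD $X=\sqrt n\sum_j\sqrt{\mu_j}\,u_jv_j^T$.
> 2. Let $\mathcal H$ consist of the pairs $(i,j)$ and $(j,i)$ with $i\le j$ and $(1\wedge\Upsilon^2\mu_i/\tau^2)\,\Upsilon^2\mu_j\ge\sigma^2j/n$. If $\mathcal H$ is empty, set $m=0$ and return $0$. Otherwise let $m$ be its largest index. Let $\mathcal P$ set the entries outside $\mathcal H$ to zero.
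> 3. Put $W_+=Y^T[u_1,\dots,u_m]/\sqrt n$. Raise the eigenvalues of $W_+^TW_+/\tau^2$ that are below $1/2$ to $1/2$, and let $\hat\Omega$ be the inverse of the result.
> 4. Return $\hat M=W_+\,\mathcal P(I-\hat\Omega)\operatorname{diag}(\mu_j^{-1/2})_{j\le m}\,[v_1,\dots,v_m]^T$.

### 3.1 Intuition of the design

**The linear oracle.** Condition on $X$ and use coordinates in which $S$ is diagonal. In normalized form the data reduce to
$$W=B+Z,\qquad B=MS^{1/2},$$
where $Z$ has independent $N(0,1/d)$ entries. Columns with $\mu_j=0$ are filled with independent noise. The first $m$ columns form $W_+$, and $BB^T=H$. Put
$$\Sigma=\mathbb EW^TW=I+B^TB,\qquad\Omega=\Sigma^{-1},\qquad T=I-\Omega.$$
An algorithm that knows $M^TM$ can compute
$$M^\circ=W\Omega B^TM=WB^T(I+H)^{-1}M.$$
Its error is $\mathcal E=M^\circ-M=(ZB^T-I)(I+H)^{-1}M$. Direct calculation gives
$$M^\circ S^{1/2}=WT,\qquad\mathbb EW^T\mathcal E=0,\qquad C^{1/2}\,\mathbb E[\mathcal E^T\mathcal E]\,C^{1/2}=Q:=N^T(I+H)^{-1}N.\tag{2}$$
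Its conditional risk is $\rho=\operatorname{Tr}Q$. We also write $f=\operatorname{Tr}H(I+H)^{-1}$.

**Choosing the mask.** To imitate the oracle we must estimate $T$. Discarding row $i$ from column $j$ onwards costs about $\bar\mu_i\mu_j$ in the worst case. Estimating its first $j$ entries costs about $j/d$. The mask balances these costs separately in each row.

Let $\Gamma$ be the least number at least $1$ such that
$$\Gamma^{-1}(C+\kappa I)\preceq S+\kappa I\preceq\Gamma(C+\kappa I),\tag{3}$$
where $\kappa=1/d$ unless stated otherwise. The orthogonality in (2) lets us confine the factor $\Gamma$ to the remainder. This is why no eigenvector of $C$ needs to be estimated accurately.

**Proposition 1.** For every $X$ and every $q\ge2$, conditionally on $X$ and with absolute constants,

1. $\mathbb E\|\hat M-M^\circ\|_S^2\lesssim\Psi(\mu)$;
2. $\big\|\,\|\hat M-M\|_C^2-\|\mathcal E\|_C^2\,\big\|_{L_q}\lesssim q^3\,\Gamma\,(\Psi(\mu)+1/d)$.

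We state the main result in the original units.

**Theorem 1.** Under Assumption 1, for all $n,d_1,d,C$ and $\|M\|\le\Upsilon$, Masked-RRR satisfies
$$\mathbb E\|\hat M-M\|_C^2\le\min\{\mathsf r(M),\Phi\}+c\,(\Psi+\sigma^2/n).\tag{4}$$
The term $\sigma^2/n$ can be deleted from (4) if $d\ge16L^2$. Moreover, for $t\ge2$, with probability at least $1-e^{-t}-3e^{-n/c}$,
$$\begin{aligned}\|\hat M-M\|_C^2&\le\Phi+ct\sqrt{\sigma^2\Phi_2/n}+ct^3(\Psi+\sigma^2/n)\\&\le\sum_i\min\{s_i^2,2\tau^2\}+c't^3(\Psi+\sigma^2/n).\end{aligned}\tag{5}$$

The last sum is at most $\sum_{i>\ell}s_i^2+2\ell\tau^2$ for every $\ell$. Thus $t\asymp\log n$ gives (1) with the new remainder.

### 3.2 Analysis

#### 3.2.1 Step 1. The spectrum of the features

**Lemma 1.**

(a) $\psi_i(\lambda)$ is nonincreasing in $i$ and nondecreasing in $\lambda$. Also $\psi_i(t\lambda)\le t^2\psi_i(\lambda)$ for $t\ge1$.

(b) $\big(\sum_{i\le r}\bar\lambda_i\big)^2\le(2d\bar\lambda_1^2+r)\,\Psi_r(\lambda)$.

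(c) $\Psi(\lambda+1/d)\le5(\Psi(\lambda)+1/d)$.

*Proof.* Part (a) is immediate.

For (b), note that $\psi_i\ge\min\{\bar\lambda_i^2,i/d\}$. Let $K$ count the $i\le r$ with $\bar\lambda_i^2\ge i/d$. Then $K^2\le2d\Psi_K$, so
$$\sum_{i\le r}\bar\lambda_i\le\bar\lambda_1\sqrt{2d\Psi_K}+\sqrt{r(\Psi_r-\Psi_K)}.$$
Now apply Cauchy–Schwarz.

For (c), let $i\le j$. If $\lambda_j\ge1/d$, the shift multiplies $\bar\lambda_i\lambda_j$ by at most $4$. Otherwise the shifted product is at most $2(\bar\lambda_i+1/d)/d$. Summing over $i$ and using (b) gives the bound $4\Psi+2\sqrt{3\Psi/d}+2/d$. ∎

Since $\|M\|\le1$, the $i$th eigenvalues of $G$ and $H$ are at most $\lambda_i$ and $\mu_i$. Hence
$$\Phi_2\le\Phi^2\le3d\Psi,\qquad\mathbb E\big[\|M^\circ\|_F^2\mid X\big]\le f\le\sum_{i\le d}\bar\mu_i\le\sqrt{3d\Psi(\mu)}.\tag{6}$$
Conjugating (3) by $M$ and adding $I-MM^T/d\succeq0$ gives $\Gamma^{-1}(I+G)\preceq I+H\preceq\Gamma(I+G)$. Therefore
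$$\|Q\|\le\Gamma,\qquad\rho\le\Gamma\Phi,\qquad\|Q\|_F^2\le\Gamma^2\Phi_2.\tag{7}$$

**Lemma 2.** Under Assumption 1, $\Pr[\Gamma>c]\le3e^{-n/c}$ and $\mathbb E\Gamma^8\le c$. The same holds without Assumption 1 if $\lambda_j=\lambda_1j^{-\omega}$ for $j\le d_1$, where $\omega>1$ and $d_1\ge n$, and $\kappa=\lambda_n$.

*Proof.* For $b\ge1$, let $A=C(C+b\kappa I)^{-1}$, and let $\hat A$ be the sample covariance of the vectors $(C+b\kappa I)^{-1/2}x_i$. In the two cases, $\operatorname{Tr}A$ is at most $Ln/b$ and $nb^{-1/\omega}\int_0^\infty(1+t^\omega)^{-1}dt$, respectively.

For a large constant $b$, (G3) gives $\|\hat A-A\|\le1/2$ with probability at least $1-3e^{-n/c}$. On this event $\Gamma\le2b$. In all cases $\Gamma\le b(1+\|\hat A-A\|)+1+\lambda_1/\kappa$. Here $\lambda_1/\kappa$ is at most $Ln$ or $n^\omega$, and $\|\hat A-A\|$ has bounded moments by (G3). The moment bound follows. ∎

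#### 3.2.2 Step 2. Comparison with the linear oracle (proof of Proposition 1)

All expectations in this step are conditional on $X$.

**Lemma 3.** Let $P=P_0+ZP_1$ and $R=R_0+ZR_1$, with deterministic coefficients. Then
$$\operatorname{Var}\langle P,R\rangle\le\tfrac2d\operatorname{Tr}\big(\mathbb E[P^TP]\,\mathbb E[R^TR]\big).$$

*Proof.* The linear part $\langle Z,P_0R_1^T+R_0P_1^T\rangle$ and the quadratic part $\operatorname{Tr}(ZP_1R_1^TZ^T)$ are uncorrelated. Their variances sum to at most
$$\tfrac2d\big(\|P_0R_1^T\|_F^2+\|R_0P_1^T\|_F^2+\|P_1R_1^T\|_F^2\big).$$
Now use $\mathbb EP^TP=P_0^TP_0+P_1^TP_1$, and the same identity for $R$. ∎

Subscripts $+$ and $-$ refer to the first $m$ coordinates and to the others. Since $\mu_j\ge1/d$ for $j\le m$, every $\Delta$ satisfies
$$\|\Delta\|_C^2\le\Gamma\big(2\|\Delta\|_S^2+\|\Delta_-\|_F^2/d\big).\tag{8}$$
By construction, $\|\hat\Omega\|\le2$ and $\|W_+\hat\Omega\|\le\sqrt2$.

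**Case 1: $m\ge d$.** Here $\mu_m\ge m/d\ge1$. So $\mathcal H=[m]^2$, $\Psi(\mu)\ge m$, and $\mu_{m+1}<(m+1)/d$. We have $(\hat M-M)S^{1/2}=[Z_+-W_+\hat\Omega,\,-B_-]$, and hence
$$\|\hat M-M\|_S^2\le2\|Z_+\|_F^2+4d+m+1.$$
Also $\mathbb E\|Z_+\|_F^2=m$, $\mathbb E\|\mathcal E\|_S^2=f\le d$, $\rho\le\Gamma d$, and $\|M_-\|_F^2\le d$. Both claims follow from (8) and (G2).

**Case 2: $m<d$.** The set $\mathcal H$ is symmetric and is closed under decreasing either index. Let $K$ be the number of its diagonal elements. Then $\mathcal H$ contains $[K]^2$ and is covered by the first $K$ rows and the first $K$ columns. We claim that
$$|\mathcal H|\le2d\Psi(\mu),\qquad K(m/d)^2\le4\Psi(\mu).\tag{9}$$
If row $i\le K$ ends at column $j$, then $\psi_i(\mu)\ge j/d$. This gives the first bound. For the second, suppose $m\ge1$. Since $\bar\mu_m\ge m/d$, every $i\le m^2/d$ has $(i,i)\in\mathcal H$. So $m^2/d\le K+1\le2K$, and $K(m/d)^2\le2|\mathcal H|/d$.

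Let $k$ count the $\mu_i\ge1$. Since $(1,m+1)\notin\mathcal H$ and $m<d$, we have $\mu_{m+1}<1$. Thus $k\le m$, and each of the first $k$ rows of $\mathcal H$ equals $[m]$.

Put $D=\operatorname{diag}(\Sigma_{[k],[k]},I)$. The columns of $B$ after the $k$th form a matrix of norm at most $1$. The inequality $|u+v|^2\le2|u|^2+2|v|^2$ then gives
$$D/3\preceq\Sigma\preceq3D.$$
Left multiplication by $D^{1/2}$ mixes only the first $k$ rows, so it commutes with $\mathcal P$. Let $T_0=\mathcal P(T)$, and let $\hat T$ be $\mathcal P(I-\hat\Omega)$ padded with zeros.

**Bounding the discarded entries.** We show that
$$\beta^2:=\|D^{1/2}(T-T_0)\|_F^2\le5\Psi(\mu).\tag{10}$$
From $B^TB\preceq S$ we get $0\preceq T\preceq\operatorname{diag}(\bar\mu)$. So $T_{ij}=\sqrt{\bar\mu_i\bar\mu_j}\,A_{ij}$, where $0\preceq A\preceq I$ and $\operatorname{rank}A\le d$. If $i\le j$ and $(i,j)\notin\mathcal H$, then $\bar\mu_i\mu_j\le\psi_i(\mu)$. The rows after the $k$th therefore contribute at most
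$$\sum_{(i,j)\notin\mathcal H}T_{ij}^2\le2\sum_i\psi_i(\mu)(A^2)_{ii}\le2\Psi(\mu).$$
The last step uses $(A^2)_{ii}\le1$, $\operatorname{Tr}A^2\le d$, and Lemma 1(a).

In the first $k$ rows only the columns after the $m$th contribute. This block has rank at most $k$. Its squared spectral norm is at most $3\mu_{m+1}$, because $TDT\preceq3T\Sigma T\preceq3S$. Finally, $\mu_{m+1}\le\psi_i(\mu)$ for $i\le k$. So these rows contribute at most $3\Psi(\mu)$, which proves (10).

**Bounding the retained entries.** We show that $\Lambda=D^{1/2}(\hat T-T_0)$ satisfies
$$\big\|\,\|\Lambda\|_F\big\|_{L_q}\lesssim q\sqrt{\Psi(\mu)}.\tag{11}$$
We may assume $m\ge1$. Let $\Sigma_+$ and $D_+$ be the leading $m\times m$ blocks. Put $E=\Sigma_+^{-1/2}W_+^TW_+\Sigma_+^{-1/2}-I$, and define $\mathcal R$ by
$$\Sigma_+^{1/2}(\Sigma_+^{-1}-\hat\Omega)=E\Sigma_+^{-1/2}+\mathcal R.$$
With $J=D_+^{1/2}\Sigma_+^{-1/2}$, so that $\|J\|\le\sqrt3$, we have
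$$\Lambda=\mathcal P\big(D_+^{1/2}(\Omega_{++}-\Sigma_+^{-1})\big)+\mathcal P\big(JE\Sigma_+^{-1/2}\big)+\mathcal P(J\mathcal R).$$

*Term 1.* The Schur complement formula gives $\Omega_{++}-\Sigma_+^{-1}=\Omega_{+-}\Omega_{--}^{-1}\Omega_{-+}$. Here $\Omega_{--}^{-1}\preceq\Sigma_{--}\preceq2I$ and $\|\Omega_{-+}\|\le1$. The block $\Omega_{+-}=-T_{+-}$ lies outside $\mathcal H$. So this term has Frobenius norm at most $2\beta$.

*Term 2.* By Lemma 3, $u^TEv$ is centered with variance at most $2|u|^2|v|^2/d$. The expected squared Frobenius norm is thus at most $6|\mathcal H|/d$. Apply (9) and (G2).

*Term 3.* Let $\Pi$ project onto the range of $B_+$, and put
$$\zeta=\max\Big\{\|\Pi Z_+\|,\ \max_{j\le m}|\sigma_j(Z_+)-1|\Big\}.$$
Then $\|E\|\le4\zeta+\zeta^2$, and (G1) gives $\|\zeta^2\|_{L_q}\lesssim qm/d$.

If $\zeta\le1/9$, then $\|E\|\le1/2$. No eigenvalue is raised, and $\mathcal R=-E^2(I+E)^{-1}\Sigma_+^{-1/2}$. If $\zeta>1/9$, use $|\Sigma_+^{1/2}v|\le|W_+v|+(1+\|Z_+\|)|v|$ to get $\|\Sigma_+^{1/2}\hat\Omega\|\le\sqrt2+2(2+\zeta)$. In both cases $\|\mathcal R\|\lesssim\zeta^2$.

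The mask is covered by $K$ rows and $K$ columns, so $\|\mathcal P(J\mathcal R)\|_F\lesssim\sqrt K\,\zeta^2$. With (9), this proves (11).

**Combining the bounds.** Let $S^{-1/2}$ denote the pseudoinverse of $S^{1/2}$. Write $\hat M-M^\circ=\Delta_0+\Delta_1$, where
$$\Delta_0=WT_0S^{-1/2}-M^\circ,\qquad\Delta_1=WD^{-1/2}\Lambda S^{-1/2}.$$
By (2), $\mathbb E\|\Delta_0\|_S^2\le3\beta^2$. If $m=0$ then $\Delta_1=0$, and otherwise $\|\Delta_1\|_S\le(3+\zeta)\|\Lambda\|_F$. With (10) and (11), this proves part 1.

Put $\Psi'=\Psi(\mu)+1/d$. We have $(\Delta_0)_-=-M^\circ_-$ and $(\Delta_1)_-=0$. By (6) and (8), $\mathbb E\|\Delta_0\|_C^2\lesssim\Gamma\Psi'$. By (8), (11), (G2) and Hölder's inequality, $\|\Delta_0+\Delta_1\|_C^2$ has $L_q$ norm $O(q^3\Gamma\Psi')$. It remains to bound the two cross terms with $\mathcal E$.

The matrix $\Delta_0$ is $W$ times a deterministic matrix, so $\langle\mathcal E,\Delta_0\rangle_C$ is centered by (2). By Lemma 3 and (7), its variance is $O(\Gamma^2\Psi'/d)$. By (G2), its $L_q$ norm is $O(q\Gamma\Psi')$.

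For the other cross term,
$$\langle\mathcal E,\Delta_1\rangle_C=\sum_{(i,j)\in\mathcal H}\Lambda_{ij}\gamma_{ij},\qquad\gamma_{ij}=(WD^{-1/2}e_i)^T\mathcal ECe_j/\sqrt{\mu_j}.$$
Each $\gamma_{ij}$ is centered by (2). We have $\mathbb E|WD^{-1/2}e_i|^2\le3$ and $\mathbb E|\mathcal ECe_j|^2\le\Gamma C_{jj}\le2\Gamma^2\mu_j$. Lemma 3 and (9) give $\mathbb E\sum_{\mathcal H}\gamma_{ij}^2\le24\Gamma^2\Psi(\mu)$. Cauchy–Schwarz, (11) and (G2) now bound the $L_q$ norm of the cross term by $O(q^2\Gamma\Psi(\mu))$. This proves part 2. ∎

#### 3.2.3 Step 3. The MSE of the algorithm (proof of Theorem 1)

**The risk of the linear oracle.** Put $A=G(I+G)^{-1}$ and $F=(I+G)^{-1/2}(H-G)(I+G)^{-1/2}$. Then
$$\rho=\operatorname{Tr}A(I+F)^{-1}=\Phi-\operatorname{Tr}AF+\operatorname{Tr}AF(I+F)^{-1}F,\qquad0\preceq(I+F)^{-1}\preceq\Gamma I.$$
The matrix $F$ is a centered sample covariance of $N(0,A)$. Thus
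$$\mathbb EF^2=(A^2+\Phi A)/n,\qquad\operatorname{Var}\operatorname{Tr}AF=2\operatorname{Tr}A^4/n.$$
Since $a_i\le\Phi\le\operatorname{Tr}C\le Ln/d$, both $\mathbb E\|FA^{1/2}\|_F^2$ and $\operatorname{Var}\operatorname{Tr}AF$ are at most $2L\Phi_2/d$. Lemma 2 and (G2) give
$$0\le\mathbb E\rho-\Phi\lesssim\Phi_2/d.\tag{12}$$

**The bound in expectation.** By (3), $\mu_j\le\Gamma(\lambda_j+1/d)$. So Lemma 1 gives $\Psi(\mu)\le5\Gamma^2(\Psi+1/d)$. Proposition 1, Lemma 2, (6) and (12) now prove (4) with $\Phi$ as the leading term. Proposition 2 below, whose proof does not use Theorem 1, shows that $|\mathsf r(M)-\Phi|\lesssim\Psi$. This proves (4).

**Deleting $1/d$.** We need only consider $\Psi<1/d$. Then $\lambda_1^2<1/d$ and $\psi_i=\lambda_i^2$. The zero estimator has risk
$$\|M\|_C^2\le\Phi+\sum_is_i^4\le\Phi+\Psi.\tag{13}$$
Our estimator is zero outside the event $\mathcal A=\{\mu_1\ge d^{-1/2}\}$. By (G1), $(\sqrt{\mu_1}-\sqrt{L/d})_+$ has $L_8$ norm $O(\sqrt{\lambda_1})$. If $d\ge16L^2$, Markov's inequality gives $\Pr[\mathcal A]\lesssim d^2\lambda_1^4$. Since $\rho\le\|M\|_C^2$, Proposition 1 shows that our risk exceeds $\|M\|_C^2$ by at most
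$$c\,\mathbb E[\Gamma^31_{\mathcal A}]/d\lesssim\lambda_1^2\le\Psi.$$

**The high-probability bound.** By Lemma 3 and (7), the conditional variance of $\|\mathcal E\|_C^2$ is at most $2\Gamma^2\Phi_2/d$. Combine this with the expansion of $\rho$, (G2) and Proposition 1:
$$\big\|(\|\hat M-M\|_C^2-\Phi)\,1_{\Gamma\le c}\big\|_{L_q}\lesssim q\sqrt{\Phi_2/d}+q^3(\Psi+1/d).$$
Markov's inequality with $q=t$ gives the first line of (5). The second follows from $ct\sqrt{\Phi_2/d}\le\Phi_2+c^2t^2/d$ and $a_i+a_i^2\le\min\{s_i^2,2\}$. ∎

## 4 Lower bound

We first evaluate the local minimax risk. The three statements below are in the original units.

**Proposition 2.** Under Assumption 1, $|\mathsf r(M)-\Phi|\lesssim\Phi^2/(d\tau^2)\le3\Psi$.

In particular, $\mathsf r(M)=(1+o(1))\Phi$ whenever $\operatorname{rank}M=o(d)$ or $n=o(d^2)$.

**Theorem 2.** Under Assumption 1, for all $n,d_1,d$ and $C$,
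$$c^{-1}\Psi\le\mathfrak R\le c\,\Psi.$$

In the terminology of [1], Masked-RRR is $(1,c\Psi)$-optimal for $d\ge16L^2$. No algorithm is $(1,\beta)$-optimal for all $\|M\|\le\Upsilon$ with $\beta<\Psi/c$.

For power laws we can remove Assumption 1.

**Theorem 3.** Let $\lambda_j=\lambda_1j^{-\omega}$ for $j\le d_1$, where $\omega>1$, $d_1\ge3n$ and $n\ge100$. For every $\sigma,\Upsilon>0$ and every $d$,
$$\mathfrak R\asymp\sum_{i\le d\wedge n}\Big[\psi_i+\Big(1\wedge\frac{\Upsilon^2\lambda_i}{\tau^2}\Big)\Upsilon^2\lambda_n\Big].$$
Masked-RRR attains this order.

As $\sigma\to0$, $\Psi$ tends to zero and this expression does not. So Assumption 1 cannot simply be dropped from Theorems 1 and 2.

### 4.1 Roadmap

Generate the data from $UM$, where $U$ is Haar distributed on $O(d)$, and let $\hat U$ be the posterior mean of $U$. The Bayes estimator $\hat UM$ is equivariant under rotations of the responses. Its risk is therefore constant on the orbit of $M$, and so it equals $\mathsf r(M)$. Consequently every estimator satisfies
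$$\mathbb E\|\tilde M-UM\|_C^2=\mathsf r(M)+\mathbb E\|\tilde M-\hat UM\|_C^2.\tag{14}$$

Step 1 shows that $\hat U$ is nearly linear in the data. It uses a van Trees argument on the orthogonal group, a method developed by Wahl [7]. Steps 2 to 4 construct priors on $M$ under which no estimator can track $\hat UM$. Step 5 treats small noise.

### 4.2 Analysis

#### 4.2.1 Step 1. The posterior mean is nearly linear

**Lemma 4.** Let $W=UB+Z$, where $B$ is any fixed matrix with $d$ rows. Put $H=BB^T$, $f=\operatorname{Tr}H(I+H)^{-1}$ and $U^\circ=WB^T(I+H)^{-1}$. Then
$$\Big(1-\frac{4f}d\Big)(I+H)^{-1}\preceq\mathbb E(\hat U-U)^T(\hat U-U)\preceq(I+H)^{-1}.$$
Consequently,
$$\mathbb E(U^\circ-\hat U)^T(U^\circ-\hat U)\preceq\frac{4f}d(I+H)^{-1},\qquad\mathbb E\hat U^T\hat U\succeq H(I+H)^{-1}.$$

*Proof.* The error matrix of $U^\circ$ is $(I+H)^{-1}$. Orthogonality of conditional expectation gives the upper bound, and it also yields the two consequences from the first display.

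For the lower bound, rotate so that the rows $b_i^T$ of $B$ are orthogonal, with $|b_i|^2=h_i$. Let $u_i,\hat u_i$ be the columns of $U,\hat U$. Changing the sign of $u_i$ while reflecting the rows of $W$ along $b_i$ preserves the joint law. (If $b_i=0$, leave $W$ unchanged.) Hence the error matrix is diagonal. Call its entries $\delta_i$, and put $\alpha=\mathbb E\hat u_i^Tu_i$.

Suppose $d\ge2$ and fix $j\ne i$. Rotate the pair $(u_i,u_j)$ through an angle $t$, and generate $W$ from the rotated matrix. By Haar invariance, $\mathbb E\hat u_i(W)^Tu_j(t)$ is constant in $t$. Differentiating at $0$, with the derivative falling on $u_j(t)$ and on the Gaussian density, gives
$$\alpha=\mathbb E\big[(\hat u_i^Tu_j)\cdot d\,\langle Z,u_jb_i^T-u_ib_j^T\rangle\big].$$
Thus $\alpha^2\le d(h_i+h_j)\,\mathbb E(\hat u_i^Tu_j)^2$.

Put $\gamma=d/(d-1)$. Since $(1-\alpha)^2+\alpha^2/x\ge1/(1+x)$,
$$\delta_i\ge(1-\alpha)^2+\sum_{j\ne i}\mathbb E(\hat u_i^Tu_j)^2\ge\frac1{d-1}\sum_{j\ne i}\frac1{1+\gamma(h_i+h_j)}.$$
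This also holds when some $h_i+h_j=0$, because then $\alpha=0$. Next,
$$\frac{1+h_i}{1+\gamma(h_i+h_j)}\ge1-\frac1{d-1}\cdot\frac{h_i}{1+h_i}-\gamma\,\frac{h_j}{1+h_j}.$$
Averaging over $j$ gives $(1+h_i)\delta_i\ge1-\gamma f/(d-1)\ge1-4f/d$.

If $d=1$, then $\hat U=\tanh(WB^T)$, so $\delta_1\ge(1-h_1-h_1^2)_+\ge(1-3h_1)/(1+h_1)^2$. This is the required bound. ∎

*Proof of Proposition 2.* Apply (14) to $M^\circ=U^\circ M$. Lemma 4 gives
$$0\le\mathbb E\rho-\mathsf r(M)=\mathbb E\|(U^\circ-\hat U)M\|_C^2\le4\,\mathbb E[f\rho]/d.\tag{15}$$
We have $\rho\le\Gamma\Phi$ and $f\le\Gamma\operatorname{Tr}H(I+G)^{-1}$. This trace is a nonnegative Gaussian quadratic form with mean $\Phi$, so its second moment is at most $3\Phi^2$. Lemma 2 gives $\mathbb E[f\rho]\lesssim\Phi^2$. Now use (12) and (6). ∎

#### 4.2.2 Step 2. One weak direction

The upper bound in Theorem 2 follows from (4) when $\Psi\ge1/d$. Otherwise it follows from (13) and Proposition 2.

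For the lower bounds, fix an estimator $\tilde M$ with maximal regret $R$, and put $\tilde N=\tilde MC^{1/2}$. Let $d'=d$ in Theorem 2. In Theorem 3, let $d'=d\wedge n$ and $L=1$. In both cases
$$\sum_{i\le d'}\min\{\lambda_i,1/d\}\le Ln/d.\tag{16}$$
Steps 2 to 4 prove that $R\gtrsim\Psi_{d'}(\lambda)$.

We may take $C$ diagonal and invertible. The matrix $\Xi=XC^{-1/2}/\sqrt n$ has independent $N(0,1/n)$ entries. In these three steps we write the data from $UM$ as
$$W=Y^T/\sqrt n=UB+Z,\qquad B=N\Xi^T.$$
As before, $BB^T=H$ and $\Sigma=I+B^TB$.

**Lemma 5.** $R\gtrsim\min\{\lambda_1^2,1/d\}$.

*Proof.* Let $h=\min\{\lambda_1,d^{-1/2}\}$. Let $\mathbb E_0$ refer to $N=0$. Let $\mathbb E_1$ refer to $N=\sqrt h\,ue_1^T$, with $u$ uniform on the unit sphere. Write $\mathcal L$ for the likelihood ratio, $\hat u$ for the posterior mean, and $g=\tilde Ne_1$. By (14),
$$\mathbb E_0|g|^2\le R,\qquad\mathbb E_1|g-\sqrt h\,\hat u|^2\le R.$$
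Put $\chi=|\Xi e_1|^2$, so that $\mathbb E\chi=1$ and $\mathbb E\chi^2\le3$. Lemma 4 gives
$$\alpha:=\mathbb E_1\big[|\hat u|^21_{\chi\le6}\big]\ge\tfrac h7\,\mathbb E[\chi1_{\chi\le6}]\ge h/14.$$
Let $u'$ be an independent copy of $u$. The variable $u^Tu'$ is symmetric, and its even moments are at most those of $N(0,1/d)$. So on $\{\chi\le6\}$,
$$\mathbb E_0\big[|\mathcal L\hat u|^2\mid X\big]=\mathbb E_{u,u'}\big[u^Tu'\,e^{dh\chi u^Tu'}\big]\le h\chi\,e^{dh^2\chi^2/2}\lesssim\alpha.$$
By Cauchy–Schwarz,
$$\sqrt h\,\alpha=\mathbb E_1\big[1_{\chi\le6}\langle\sqrt h\,\hat u-g,\hat u\rangle\big]+\mathbb E_0\big[1_{\chi\le6}\langle g,\mathcal L\hat u\rangle\big]\lesssim\sqrt{R\alpha}.$$
Hence $R\gtrsim h\alpha\gtrsim h^2$. ∎

#### 4.2.3 Step 3. Many weak directions

**Lemma 6.** $R\gtrsim\Psi_{d'}(\bar\lambda)$.

We use random signs with bounded spectral norm. For $a\le4b$, let $\pi_{a,b}$ be the uniform law on the $a\times b$ sign matrices of norm at most $c_*\sqrt b$. The absolute constant $c_*$ is chosen so that at least half of all sign matrices qualify [2].

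For $\varsigma\sim\pi_{a,b}$, symmetry gives
$$\mathbb Ee^{\langle A,\varsigma\rangle}=\mathbb E\cosh\langle A,\varsigma\rangle\le2e^{\|A\|_F^2/2}-1\le e^{\|A\|_F^2}.$$
The final bound extends to independent blocks. Let $\hat\varsigma=\mathbb E[\varsigma\mid X,Y]$. Apply the Donsker–Varadhan inequality to the posterior with $A=\hat\varsigma/2$, as in [8]. This bounds $\hat\varsigma$ by the mutual information:
$$\mathbb E\|\hat\varsigma\|_F^2\le4\,I(\varsigma;X,Y).\tag{17}$$

*Proof of Lemma 6.* Let $\eta>0$ be a sufficiently small constant depending on $L$. The implied constants in the estimates below do not depend on $\eta$.

If $\eta^2d<1$, Lemma 5 suffices, since $\Psi_{d'}(\bar\lambda)\le d^2\min\{\lambda_1^2,1/d\}$. Otherwise put
$$r=d'\wedge\lfloor\eta^2d\rfloor,\qquad\ell_i=\lambda_i\wedge\eta^2,\qquad P=\Psi_r(\ell).$$
Lemma 1(a) gives $P\ge\eta^6\Psi_{d'}(\bar\lambda)/2$. It is enough to bound $R$ below by a constant multiple of $P$.

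**The prior.** Let $j_i\ge i$ attain the maximum in $\psi_i(\ell)$. Let $\mathcal I$ be the set of odd $i\le r$ with $\ell_i>0$ and $j_i\ge2$. The odd indices carry at least half of $P$. So if $\sum_{\mathcal I}\psi_i(\ell)<P/4$, then $j_1=1$ and $\psi_1(\ell)\ge P/4$, and Lemma 5 again suffices. Assume that $\sum_{\mathcal I}\psi_i(\ell)\ge P/4$.

For $l\ge1$, let $\mathcal I_l=\{i\in\mathcal I:2^l\le j_i<2^{l+1}\}$, and keep only the nonempty groups. Let $\mathcal J_l$ be the set of even integers in $(2^{l-1},2^l]$, and put $p_l=|\mathcal J_l|$. Then $|\mathcal I_l|\le4p_l$, and $j_i\le8p_l$ on $\mathcal I_l$.

The blocks $\mathcal I_l\times\mathcal J_l$ share no rows or columns. Fill them with independent matrices from $\pi_{|\mathcal I_l|,p_l}$ to form $\varsigma$. Put $b_i=\eta\psi_i(\ell)/\ell_i$, so that $b_i\le\eta\ell_{j_i}\le\eta\ell_i$. The nonzero entries of $N$ are
$$N_{ii}=\sqrt{\ell_i}/2\quad(i\in\mathcal I),\qquad N_{ij}=\sqrt{b_i/p_l}\;\varsigma_{ij}\quad(i\in\mathcal I_l,\ j\in\mathcal J_l).$$
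Within a block, $b_i\le\eta\lambda_{2^l}\le\eta\lambda_j$. Hence $M=NC^{-1/2}$ has norm at most $1/2+c_*\sqrt\eta\le1$.

Let subscripts $1$ and $2$ select the columns in $\mathcal I$ and in $\bigcup_l\mathcal J_l$. Then
$$\Theta:=N_1^TN_2=D\varsigma,\qquad D\text{ diagonal},\qquad D_{ii}^2=\frac{\eta\psi_i(\ell)}{4p_l}\le2\eta\min\{\lambda_i,1/d\}.$$
The number $v=\|\Theta\|_F^2=\frac14\sum_{\mathcal I}\ell_ib_i$ is deterministic, and $v\ge\eta P/16$. We record four bounds:
$$\|N\|^2\le\eta^2,\qquad\|N\|_F^2\le\eta^2Ln,\qquad\|N\|_F^4\le48\eta dv,\qquad\|N_2^TN_2\|_F^2\le4c_*^4\eta v.\tag{18}$$
The first is immediate. The next two follow from $\|N\|_F^2\le\sum_{i\le r}\ell_i$, using (16) and Lemma 1(b). For the last, each block $A=\varsigma_l\varsigma_l^T/p_l$ has norm at most $c_*^2$, so
$$\sum_{i,i'}b_ib_{i'}A_{ii'}^2\le\sum_ib_i^2(A^2)_{ii}\le c_*^4\eta\sum_i\ell_ib_i.$$

**The data carry little information about the signs.** Condition on $X$. Let $\mathsf P_N$ be the law of $W$ given $N$, with $U$ integrated out. Let $\mathsf Q_N$ and $\mathsf Q_0$ have independent centered Gaussian rows with covariances $\Sigma/d$ and $\Sigma_0/d$, where $\Sigma_0=I+\Xi\operatorname{diag}(N^TN)\Xi^T$. The matrix $\Sigma_0$ does not depend on the signs.

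The Gaussian log-densities are affine in $W^TW$, which has mean $\Sigma$ under both $\mathsf P_N$ and $\mathsf Q_N$. Therefore
$$\mathrm{KL}(\mathsf P_N\|\mathsf Q_0)=\mathrm{KL}(\mathsf P_N\|\mathsf Q_N)+\mathrm{KL}(\mathsf Q_N\|\mathsf Q_0),$$
and the first term equals $\frac d2\log\det(I+H)-I(U;W)$, with $N$ and $X$ fixed.

The I-MMSE identity [9] states that $I(U;W)=\frac d2\int_0^1e(s)\,ds$, where $e(s)$ is the least mean squared error for estimating $UB$ from $\sqrt s\,UB+Z$. Lemma 4 gives
$$e(s)\ge\operatorname{Tr}H(I+sH)^{-1}-4s(\operatorname{Tr}H)^2/d.$$
So the first term is at most $(\operatorname{Tr}H)^2$, whose mean is at most $3\|N\|_F^4$.

Since $\Sigma,\Sigma_0\succeq I$, Taylor's formula for $\log\det$ bounds the second term by $\frac d4\|\Xi A\Xi^T\|_F^2$, where $A$ is now the off-diagonal part of $N^TN$. As $\operatorname{Tr}A=0$, we have $\mathbb E\|\Xi A\Xi^T\|_F^2=(1+1/n)\|A\|_F^2$. Also $\|A\|_F^2\le2v+\|N_2^TN_2\|_F^2$. By (18) and (17), for small $\eta$,
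$$I(\varsigma;X,Y)\le\mathbb E\,\mathrm{KL}(\mathsf P_N\|\mathsf Q_0)\le2dv,\qquad\mathbb E\|\hat\varsigma\|_F^2\le8dv.\tag{19}$$

**The oracle uses the signs.** Let $\hat U=\mathbb E[U\mid X,Y,\varsigma]$. Put $V=W\Xi_1$, which is a function of the data. From $U^\circ N_2=W\Sigma^{-1}\Xi N^TN_2$ we get
$$\hat UN_2-V\Theta=(\hat U-U^\circ)N_2+W\Sigma^{-1}\Xi_2N_2^TN_2+W(\Sigma^{-1}-I)\Xi_1\Theta.$$
We bound the expected squared Frobenius norms of the three terms.

- The first is at most $4\|N\|_F^4/d$, by Lemma 4.
- The second is at most $\|N_2^TN_2\|_F^2$, since $\Sigma\succeq I$.
- For the third, $(\Sigma^{-1}-I)\Sigma(\Sigma^{-1}-I)\preceq B^TB$. By (G1), it is at most $\mathbb E\big[\|B\|^2\|\Xi_1\Theta\|_F^2\big]\lesssim(\|N\|^2+\|N\|_F^2/n)\,v$.

By (18),
$$\mathbb E\|\hat UN_2-V\Theta\|_F^2\lesssim\eta v.\tag{20}$$

**No estimator tracks $V\Theta$.** Condition on $(U,\varsigma)$. By (16), $\|D\|^2+\|D\|_F^2/n\lesssim\eta/d$. The matrix $\Xi_1D$ has rank at most $d$, so (G1) gives
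$$\mathbb E\|VD\|\lesssim\mathbb E\big[(1+\|B\|)\|\Xi_1D\|\big]\lesssim\sqrt{\eta/d}.$$
Hence, for some $c_1=c_1(L)$, the event $\mathcal G=\{\|VD\|^2\le c_1\eta/d\}$ fails with conditional probability at most $1/324$.

The matrix $V\Theta$ has degree two in $(\Xi,Z)$, and its conditional mean square is at least $v$. By (G2) with $q=4$ and Cauchy–Schwarz, $\mathcal G^c$ carries at most half of this mean square. So $\mathbb E[1_{\mathcal G}\|V\Theta\|_F^2]\ge v/2$.

Now remove the conditioning. Both $V$ and $\mathcal G$ are determined by the data, and the posterior mean of $V\Theta$ is $VD\hat\varsigma$. By (19),
$$\mathbb E\|\tilde N_2-V\Theta\|_F^2\ge\mathbb E\big[1_{\mathcal G}\big(\|V\Theta\|_F^2-\|VD\hat\varsigma\|_F^2\big)\big]\ge v/2-8c_1\eta v\ge v/4.$$
Finally, (14) and (20) give, for small $\eta$,
$$R\ge\mathbb E\|\tilde N_2-\hat UN_2\|_F^2\ge v/16\ge\eta P/256.\qquad∎$$

#### 4.2.4 Step 4. Strong directions (proof of Theorem 2)

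If $i\le j$ and $\lambda_j>1$, the $j$th term in $\psi_i(\lambda)$ is at most $\min\{\psi_1,j/d\}$. All other terms are unchanged when $\lambda$ is replaced by $\bar\lambda$. Hence
$$\Psi_{d'}(\lambda)\le\max\{1,\psi_1\}\,\Psi_{d'}(\bar\lambda).$$
By Lemma 6, we may assume that $\psi_1$ exceeds a large constant.

Put $p=\lceil d\psi_1\rceil$. The definition of $\psi_1$ gives $\lambda_p\ge\psi_1\ge p/(2d)$. Let $r=d'\wedge\lfloor n/4\rfloor$. In Theorem 3, $r\ge d'/8$. Under Assumption 1, $d\psi_1^2\le p\lambda_p\le Ln/d$ forces $n\ge4d$, so $r=d'$.

Take $N=\sqrt{\eta/d}\;\varsigma$, padded with zeros, where $\varsigma\sim\pi_{r,p}$. Then $\|M\|^2\le2c_*^2\eta\le1$. Generate the data from $M$ itself. Comparison with pure noise gives $I(\varsigma;X,Y)\le\frac d2\|N\|_F^2=\eta rp/2$. By (17), the Bayes risk is at least
$$(\eta/d)(1-2\eta)\,rp\ge\eta r\psi_1/2.$$
On the other hand, $G$ has rank at most $r$. The formula for the mean of an inverse Wishart matrix gives
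$$\mathsf r(M)\le\mathbb E\operatorname{Tr}G(I+H)^{-1}\le\frac{nr}{n-r-1}\le2r.$$
For $\psi_1\ge8/\eta$, we conclude that $R\ge\eta r\psi_1/4\gtrsim\Psi_{d'}(\lambda)$. This proves Theorem 2. ∎

#### 4.2.5 Step 5. Small noise (proof of Theorem 3)

**Lower bound.** Steps 2 to 4 give $R\gtrsim\Psi_{d\wedge n}$. For the remaining term, let $r=d\wedge\lfloor n/4\rfloor$. Take $M=2^{-1/2}[I_r,O]$, padded with zeros, where $O$ is a uniform $r\times2n$ matrix with orthonormal rows. Let $\Pi$ project onto the kernel of the corresponding $n\times2n$ block of $X$. It has rank $n$.

Given $X$, the map $O\mapsto O(I-2\Pi)$ preserves the law of $O$ and fixes $MX^T$. It therefore fixes the data and $\hat U$, while it negates $O\Pi$. Restrict $\hat U$ to its first $r$ columns, and $G,H$ to their leading $r\times r$ blocks. By (14) and Lemma 4,
$$R\ge\tfrac12\lambda_{3n}\,\mathbb E\|\hat UO\Pi\|_F^2\ge\tfrac12\lambda_{3n}\,\mathbb E\operatorname{Tr}\big[H(I+H)^{-1}O\Pi O^T\big].$$
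By (G1), with probability at least $3/4$ we have $H\succeq G/16\succeq\operatorname{diag}(\lambda_i)_{i\le r}/32$. On this event $H(I+H)^{-1}\succeq A/33$, where $A=\operatorname{diag}(\bar\lambda_i)_{i\le r}$. The variable $\operatorname{Tr}(AO\Pi O^T)$ lies in $[0,\operatorname{Tr}A]$ and has mean $\frac12\operatorname{Tr}A$. Hence
$$R\gtrsim\lambda_n\operatorname{Tr}A\gtrsim\lambda_n\sum_{i\le d\wedge n}\bar\lambda_i.$$

**Upper bound.** Use Lemma 2 with $\kappa=\lambda_n$. We have $XX^T\succeq\lambda_{3n}\mathsf G\mathsf G^T$ for an $n\times3n$ standard Gaussian matrix $\mathsf G$. By [3, Proposition A.3], $\Pr[\sigma_{\min}(\mathsf G)\le s\sqrt n]\le(3s)^{2n+1}$. So $\Gamma'=2\Gamma(1+\lambda_n/\mu_n)$ has bounded fourth moment.

Let $\Pi_0$ project onto $\ker S$. Then
$$C\preceq\Gamma'(S+\lambda_n\Pi_0),\qquad\mu_j\le\Gamma'\lambda_j1_{j\le n},\qquad\rho\le\Gamma'(f+d\lambda_n).$$
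Both $\hat M$ and $M^\circ$ are equivariant under rotations of the responses. By (14) and (15), neither of which uses Assumption 1, the regret of $\hat M$ is at most
$$2\,\mathbb E\|\hat M-M^\circ\|_C^2+8\,\mathbb E[f\rho]/d.$$
Since $\hat M\Pi_0=0$, Proposition 1(1) and (6) bound this by
$$c\,\mathbb E\big[\Gamma'(\Psi(\mu)+\lambda_nf)\big]\lesssim\mathbb E[\Gamma'^3]\sum_{i\le d\wedge n}(\psi_i+\bar\lambda_i\lambda_n).\qquad∎$$

## 5 Related work and comparison

For polynomial decay, the optimal remainder has three regimes.

**Corollary 1.** Let $\Upsilon=1$, $\nu=n/\sigma^2\ge1$, and $\lambda_j\le j^{-\omega}$ with $\omega\ge1$. Then
$$\Psi\lesssim\min\Big\{d\,\nu^{-\frac\omega{\omega+1}},\ \ \frac1\nu\Big(\frac{\nu^2}d\Big)^{\frac2{2\omega+1}},\ \ \frac\nu d\Big\}.$$
The reverse inequality holds if $\lambda_j=j^{-\omega}$ for $j\le\lceil\nu^{1/(\omega+1)}\rceil$. If $d=n$ and $\sigma=1$, the supremum of $\Psi$ over $\operatorname{Tr}C\le1$ has order $n^{-1/3}$.

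For $\sigma\asymp1$, the remainder is $O(n^{-(\omega-1)/(\omega+1)})$ for every $d$. So it improves on (1) at every output dimension. The leading term also improves: a singular value equal to $\tau$ costs $\tau^2$ in (1) and $\tau^2/2$ in $\Phi$. The restrictions $d_1\le d^3$ and $n\le d^4$ of [1] are not needed.

Rank and nuclear norm penalties are analyzed in [10, 11], through in-sample error or under conditioning assumptions on the design. Brogat-Motte et al. [12] give dimension-free out-of-sample bounds for a reduced-rank ridge estimator. These bounds control the order of the risk. They do not identify its excess over the local minimax risk.

The result closest to our upper bound is Matsuda's oracle inequality for the Efron–Morris estimator [13]. For a $d\times p$ Gaussian mean matrix with $p<d-1$, it bounds the excess over the linear oracle by $2p(p+1)$ times the noise variance. That paper also treats blockwise versions. The bound has the order of $\Psi$ when there are exactly $p$ features and all are strong. The mask extends this comparison to arbitrary spectra at the optimal order.

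Chakraborty and Xue [14] study empirical Bayes multi-response regression with $n>d_1$, and prove asymptotic optimality within a class of linear shrinkage rules. Masks for covariance estimation appear in [15]. Regularization along a bias-variance contour in two spectral indices appears in operator learning [16]. We apply a mask of this kind to the shrinkage matrix. We know of no earlier determination of the minimax regret against $\mathsf r(M)$.

### 5.1 Proof of Corollary 1

Put $J=\nu^{1/(\omega+1)}$ and $K=(\nu^2/d)^{1/(2\omega+1)}$. In the original units,
$$\psi_i\le\max_{j\ge i}\min\big\{(1\wedge\nu i^{-\omega}/d)\,j^{-\omega},\ j/\nu\big\}\le\min\Big\{\frac J\nu,\ \frac K\nu\Big(\frac Ki\Big)^{\frac\omega{\omega+1}},\ \frac\nu d\,i^{-2\omega}\Big\}.$$
Summing the first bound gives $dJ/\nu$, and summing the third gives $O(\nu/d)$. Using the second for $i\le K$ and the third for $i>K$ gives $O(K^2/\nu)$. These are the three stated terms.

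For the reverse inequality there are three cases.

- If $d\le J$, take $j=\lceil J\rceil$. This gives $\psi_i\gtrsim J/\nu$ for all $i\le d$.
- If $J<d\le\nu^2$, then $1\le K\le J$. Taking $j=\lceil K\rceil$ gives $\psi_i\gtrsim K/\nu$ for all $i\le K$.
- If $d>\nu^2$, then $\psi_1\ge\nu/d$.

Finally, $\operatorname{Tr}C\le1$ implies $\lambda_j\le1/j$, so the case $\omega=1$ gives $\Psi\lesssim n^{-1/3}$. A spectrum with $k=\lceil n^{1/3}\rceil$ eigenvalues equal to $1/k$ has $\Psi=1/k$. ∎

## 6 Conclusion

Under the noise normalization of [1], the minimax regret against the local minimax risk has order $\Psi$ for every feature covariance. PCA followed by masked shrinkage attains it, up to an extra $\sigma^2/n$ when $d$ is bounded. Our results assume Gaussian data and known $\sigma$ and $\Upsilon$. The case of very small noise is settled here only for power-law spectra.

## References

[1] Q. Wu, F. M. F. Wong, Y. Li, Z. Liu, V. Kanade. Adaptive reduced rank regression. NeurIPS, 2020. arXiv:1905.11566.

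[2] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, Cambridge University Press, 2012.

[3] N. Halko, P.-G. Martinsson, J. A. Tropp. Finding structure with randomness. *SIAM Review*, 2011.

[4] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[5] V. Koltchinskii, K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli*, 2017.

[6] B. Efron, C. Morris. Empirical Bayes on vector observations: an extension of Stein's method. *Biometrika*, 1972.

[7] M. Wahl. Lower bounds for invariant statistical models with applications to principal component analysis. arXiv:2005.06869.

[8] D. Russo, J. Zou. Controlling bias in adaptive data analysis using information theory. AISTATS, 2016.

[9] D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Transactions on Information Theory*, 2005.

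[10] F. Bunea, Y. She, M. Wegkamp. Optimal selection of reduced rank estimators of high-dimensional matrices. *Annals of Statistics*, 2011.

[11] S. Negahban, M. Wainwright. Estimation of (near) low-rank matrices with noise and high-dimensional scaling. *Annals of Statistics*, 2011.

[12] L. Brogat-Motte, A. Rudi, C. Brouard, J. Rousu, F. d'Alché-Buc. Vector-valued least-squares regression under output regularity assumptions. arXiv:2211.08958.

[13] T. Matsuda. Adapting to general quadratic loss via singular value shrinkage. arXiv:2205.13840.

[14] A. Chakraborty, F. Xue. Empirical Bayes data integration for multi-response regression. arXiv:2602.13538.

[15] E. Levina, R. Vershynin. Partial estimation of covariance matrices. *Probability Theory and Related Fields*, 2012.

[16] J. Jin, Y. Lu, J. Blanchet, L. Ying. Minimax optimal kernel operator learning via multilevel training. arXiv:2209.14430.
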